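\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,xcolor,hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\crefname{conjecture}{Conjecture}{Conjectures}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\ddeg}{ddeg}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\dv}{div}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\N}{\mathrm N}
\newcommand{\E}{\mathrm E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hs}{\widehat\sigma}
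\newcommand{\hd}{\widehat\delta}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Rowmotion on Cross Tamari and Framing Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adenbaum, Barnard, Ceballos, Chenevi\`ere, Defant, Hopkins, M\"uller, Rubey, and Striker conjectured that rowmotion behaves the same on all cross Tamari lattices whose polyominoes differ by permutations of rows and columns. We prove this conjecture, and we determine how far it extends among framing lattices. Given a connected acyclic directed graph $\Gamma$, we show that the orbit structure of rowmotion is independent of the framing for every flow graph with inner graph $\Gamma$ if and only if $\Gamma$ is a tree with at most three leaves. The proofs rest on a local description of rowmotion on an arbitrary framing lattice. The same description proves Defant and Lin's asymptotic homomesy conjecture for $\nu$-Tamari lattices, with a bounded error term, and disproves their homometry conjecture.
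\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\dfn{Rowmotion} is one of the central operators of dynamical algebraic combinatorics. It was first defined on the order ideals of a finite poset (see \cite{SW} for its history), and Barnard \cite{Barnard} extended it to all finite semidistributive lattices. For a few families of lattices, its orbits can be described completely. On the order ideals of a product of two chains, for instance, rowmotion rotates a binary word called the \emph{Stanley--Thomas word} \cite{PR}.

Tamari lattices and their relatives supply further examples. Thomas and Williams \cite{TW} conjectured that rowmotion on the rational Tamari lattice $\Tam(a,b)$ has order $a+b-1$. Defant and Lin \cite{DL} treated the $m$-Tamari lattices, proving that rowmotion exhibits the cyclic sieving phenomenon and that the down-degree statistic is homomesic. Recently, Adenbaum, Barnard, Ceballos, Chenevi\`ere, Defant, Hopkins, M\"uller, Rubey, and Striker \cite{ABC} obtained cyclic sieving and homomesy results for all rational Tamari lattices. They did so by showing that, for a fixed lattice path $\nu$, rowmotion behaves the same on all of the alt $\nu$-Tamari lattices of \cite{CC}. They conjectured that this invariance extends to the larger family of \emph{cross Tamari lattices}, which are indexed by moon polyominoes. We prove their conjecture (\cref{thm:cross}). Our argument does not use their invariance theorem, which it recovers as a special case.

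Cross Tamari lattices are among the \emph{framing lattices} of von Bell and Ceballos \cite{vBC}, as are the weak order on permutations, the permutree lattices, and the grid-Tamari lattices. A framing lattice is built from a flow graph $G$ and a \emph{framing}, which orders the edges at each vertex. Permuting the rows and columns of a moon polyomino changes the framing but not the graph. The strongest form of the conjecture would therefore say that the orbit structure of rowmotion never depends on the framing. This is false, and our main result (\cref{thm:main}) identifies the correct hypothesis. Let $\Gamma$ be the graph obtained from $G$ by deleting its source and sink, and suppose $\Gamma$ is connected. If $\Gamma$ is a tree with at most three leaves, then rowmotion behaves the same for all framings. For every other $\Gamma$, some choice of $G$ has two framings with different orbit structures. Cross Tamari lattices arise when $\Gamma$ is a directed path.

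Both directions come from a description of rowmotion on an arbitrary framing lattice (\cref{thm:traj}); Berggren and Chenevi\`ere \cite[Question~2]{BC} had proposed studying this operator. Each vertex of $\Gamma$ carries its own rotating Stanley--Thomas word, and each edge exchanges letters between two of these words whenever a counter on that edge permits. We build on the labeling of cover relations by paths from \cite{vBC,BC}. Elizalde and Striker \cite{ES} use a related encoding by paths to define rowmotion on standard Young tableaux.

We also consider the two conjectures about $\nu$-Tamari lattices at the end of \cite{DL}. The first predicts that the average down-degree on each orbit of $\Tam(\nu_0^t)$ is $tab/(a+b)+o(t)$ when $\nu_0$ has $a$ north steps and $b$ east steps. We show that the error is at most $ab/(a+b)$, which is attained by the $m$-Tamari lattices. This follows from a bound valid for all framing lattices (\cref{thm:ddeg}). The second conjecture predicts that the down-degree statistic is homometric, and we give a counterexample that can be checked by hand. These two applications concern lattices studied in \cite{ABC} and may overlap with observations made there; our proofs are independent of that article.

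\cref{Sec:Background} recalls the definition of rowmotion. In \cref{Sec:Framing}, we define framing lattices and cross Tamari lattices, state the main theorem, and encode lattice elements by words. \cref{Sec:Describing} gives the local description of rowmotion. In \cref{Sec:Trees}, we prove invariance for trees with at most three leaves, and in \cref{Sec:Converse}, we prove that it fails for all other connected graphs. \cref{Sec:Ddeg} concerns the down-degree statistic, and \cref{Sec:Future} lists some questions.

\section{Background}\label{Sec:Background}

\subsection{Basic Notation and Terminology}
All lattices are finite, and graphs may have parallel edges. The \dfn{orbit structure} of a permutation is the multiset of its orbit sizes. A function on $\ZZ$ is \dfn{$4$-periodic} if it has a period dividing $4$. We write $\overline g$ for the mean of a periodic function $g$.

\subsection{Rowmotion on Semidistributive Lattices}
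We refer to \cite{Barnard} for the following facts. Let $L$ be a semidistributive lattice. For each cover relation $x\lessdot y$, the set $\{z\in L:z\vee x=y\}$ has a minimum element $j=j_{xy}$. This element covers a unique element $j_*$, and
\begin{equation}\label{eq:label}
j\leq y,\qquad j\not\leq x,\qquad j_*\leq x.
\end{equation}
Let $\mathcal D(z)=\{j_{xz}:x\lessdot z\}$ and $\mathcal U(z)=\{j_{zy}:z\lessdot y\}$. \dfn{Rowmotion} is the unique bijection $\row\colon L\to L$ satisfying $\mathcal U(\row(z))=\mathcal D(z)$ for all $z$. Rowmotion on the dual of $L$ is $\row^{-1}$.

\subsection{Homomesy and Homometry}
The \dfn{down-degree} $\ddeg(z)=|\mathcal D(z)|$ is the number of elements covered by $z$. A statistic is \dfn{homomesic} \cite{PR} if it has the same average on every orbit, and it is \dfn{homometric} \cite{EPRS} if it has the same sum on any two orbits of equal size. Following \cite{ABC}, we say that rowmotion \dfn{behaves the same} on two lattices if there is a bijection between them that commutes with rowmotion and preserves the sum of $\ddeg$ over each orbit.

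\begin{remark}\label{rem:dual}
Rowmotion behaves the same on $L$ and on its dual. Indeed, a cycle is conjugate to its inverse, and $|\mathcal U(\cdot)|$ and $|\mathcal D(\cdot)|$ have the same sum over each orbit.
\end{remark}

\section{Framing Lattices}\label{Sec:Framing}

\subsection{Routes and Cliques}
A \dfn{flow graph} is a finite acyclic directed graph $G$ with a unique source and a unique sink. The remaining vertices are \dfn{inner}, and they induce the \dfn{inner graph} $\Gamma$. The edges of $\Gamma$ are \dfn{inner}, and the other edges of $G$ are \dfn{outer}. We assume that no edge joins the source to the sink and that every inner vertex has degree at least $3$ in $G$. (Deleting such an edge or suppressing an inner vertex of degree $2$ does not change the lattices defined below.)

A \dfn{framing} $F$ chooses, at each inner vertex $v$, linear orders
\[e_0<e_1<\cdots<e_{p}\qquad\text{and}\qquad f_0<f_1<\cdots<f_{q}\]
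on the incoming and outgoing edges, respectively. We keep this notation whenever a vertex $v$ is under discussion. The pairs $x_i=\{e_{i-1},e_i\}$ are the \dfn{left corners} at $v$, and the pairs $y_j=\{f_{j-1},f_j\}$ are the \dfn{right corners}. The numbers $p_v=p$, $q_v=q$, and $\ell_v=p+q\geq1$ do not depend on $F$.

A \dfn{route} is a directed path from the source to the sink. An inner vertex $v$ on a route cuts it into a \dfn{prefix} and a \dfn{suffix}. Suffixes at $v$ are ordered lexicographically, and prefixes at $v$ are ordered lexicographically when read backward from $v$. We write $R\leq_vR'$ if the prefix and suffix of $R$ are weakly smaller than those of $R'$. We say $R$ is \dfn{clockwise} from $R'$ at $v$ if $R$ has a strictly smaller prefix and a strictly larger suffix. Equivalently, if $K$ is the maximal common subpath of $R$ and $R'$ containing $v$, then $R$ enters $K$ by a smaller edge than $R'$ and leaves $K$ by a larger one. In this case, we also say $R$ is clockwise from $R'$ \dfn{along} $K$. Two routes are \dfn{coherent} if neither is clockwise from the other at any vertex. A \dfn{clique} is a set of pairwise coherent routes, so the routes of a clique passing through $v$ form a chain under $\leq_v$.

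\begin{theorem}[\cite{DKK,vBC}]\label{thm:known}
Let $F$ be a framing of a flow graph $G$.
\begin{enumerate}[(a)]
\item Every maximal clique has $|E(G)|-|V(\Gamma)|$ routes, and these routes cover every edge of $G$.
\item For maximal cliques $C$ and $C'$, write $C\leq C'$ if no route of $C'$ is clockwise from a route of $C$. This defines a semidistributive lattice $\LL(G,F)$. We have $C\lessdot C'$ if and only if $C'$ is obtained from $C$ by replacing a route $R$ with a route $R'$ such that $R$ is clockwise from $R'$.
\end{enumerate}
\end{theorem}

Part (a) holds because the maximal cliques triangulate the flow polytope of $G$ \cite{DKK}. Part (b) is from \cite{vBC}, where $\LL(G,F)$ is called a \dfn{framing lattice}.

Reversing all of the orders in $F$ replaces $\LL(G,F)$ with its dual. Reversing all of the orders and also all of the edges preserves the lattice while exchanging left corners with right corners. We call the latter operation \dfn{left-right symmetry}.

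\subsection{Cross Tamari Lattices}\label{subsec:cross}
A \dfn{moon polyomino} is a finite set $D\subseteq\ZZ^2$ whose rows and columns are intervals and whose rows have nested supports. (The \emph{support} of a row is the set of columns it meets.) We assume $|D|\geq2$. Two points of $D$ are \dfn{incompatible} if one is strictly northeast of the other and $D$ contains every lattice point of the rectangle they span. The \dfn{cross Tamari lattice} $\Tam(D)$ \cite{vBC} consists of the maximal sets of pairwise compatible points. One moves up a cover relation by exchanging a single point for a point strictly northeast of it.

\begin{conjecture}[\cite{ABC}]\label{conj:cross}
If the moon polyominoes $D$ and $D'$ differ by permutations of rows and columns, then rowmotion behaves the same on $\Tam(D)$ and $\Tam(D')$.
\end{conjecture}

The next proposition is a variant of \cite[Theorem~2.4.2]{vBC}.

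\begin{proposition}\label{prop:cross}
We have $\Tam(D)\cong\LL(G_D,F_D)$ for a framing $F_D$ of a flow graph $G_D$ that depends only on the multiset of row lengths of $D$. The inner graph of $G_D$ is a directed path.
\end{proposition}

\begin{proof}
Let $J_1\supsetneq\cdots\supsetneq J_k$ be the distinct supports of the rows, and let $I_i$ be the set of rows whose supports contain $J_i$. Put $I_0=J_{k+1}=\emptyset$. Each $I_i$ is an interval because it is the set of rows meeting any given column in $J_i\setminus J_{i+1}$. Start with a path $v_1\to\cdots\to v_k$. Add an edge from the source to $v_i$ for each row in $I_i\setminus I_{i-1}$, and add an edge from $v_i$ to the sink for each column in $J_i\setminus J_{i+1}$. This defines $G_D$.

Routes correspond to points of $D$. The prefixes at $v_i$ correspond to $I_i$, and the suffixes correspond to $J_i$. Since these sets are nested intervals, there is a framing $F_D$ that orders prefixes from south to north and suffixes from east to west. Two points span a rectangle in $D$ if and only if, for some $i$, their rows are in $I_i$ and their columns are in $J_i$. Thus, one route is clockwise from another exactly when the corresponding points are incompatible and the first is southwest of the second.
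\end{proof}

Let $\nu$ be a path of unit north and east steps, and let $D_\nu$ be the set of lattice points weakly above $\nu$ in its bounding rectangle. Then $\Tam(D_\nu)$ is the \dfn{$\nu$-Tamari lattice} $\Tam(\nu)$ \cite{PV,CPS}. The alt $\nu$-Tamari lattices come from certain rearrangements of $D_\nu$ \cite{CC,vBC}. Write
\begin{equation}\label{eq:nu}
\nu=\E^{q_k}\N^{p_k}\cdots\E^{q_1}\N^{p_1},
\end{equation}
where all exponents except possibly $q_k$ and $p_1$ are positive. Then the vertex $v_i$ of $G_{D_\nu}$ has $p_{v_i}=p_i$ and $q_{v_i}=q_i$.

We can now state the main theorem, whose proof occupies the next three sections.

\begin{theorem}\label{thm:main}
For a connected acyclic directed graph $\Gamma$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ is a tree with at most three leaves.
\item For every flow graph $G$ with inner graph $\Gamma$, rowmotion behaves the same on all framing lattices of $G$.
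\item For every flow graph $G$ with inner graph $\Gamma$, rowmotion has the same orbit structure on all framing lattices of $G$.
\end{enumerate}
\end{theorem}

\subsection{Word Systems}
Fix $G$ and $F$. The following encoding is akin to the encoding of cliques by noncrossing trees in \cite{MMS}.

\begin{definition}
A \dfn{word system} assigns a word $w_e$ over $\{\X,\Y\}$ to each edge $e$ of $G$ so that edges leaving the source have no $\X$, edges entering the sink have no $\Y$, and
\begin{equation}\label{eq:vertex}
w_{e_0}\,\X\,w_{e_1}\,\X\cdots\X\,w_{e_p}=w_{f_0}\,\Y\,w_{f_1}\,\Y\cdots\Y\,w_{f_q}
\end{equation}
at every inner vertex $v$. We write $w_v$ for the word in \eqref{eq:vertex}.
\end{definition}

The displayed letters $\X$ correspond to the left corners at $v$, and the displayed letters $\Y$ correspond to the right corners. Left-right symmetry reverses each word and interchanges the two letters.

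\begin{lemma}\label{lem:splice}
Suppose $R_1<_vR_2$ are consecutive among the routes of a clique $C$ that pass through $v$. The route $R$ formed by the prefix of $R_2$ and the suffix of $R_1$ is coherent with every route in $C$.
\end{lemma}

\begin{proof}
Let $S\in C$, and let $K$ be a maximal common subpath of $R$ and $S$. If $v\in K$, then $S\leq_vR_1\leq_vR$ or $R\leq_vR_2\leq_vS$, so neither route is clockwise from the other along $K$. If $v\notin K$, then $R$ enters, follows, and leaves $K$ exactly as $R_1$ or $R_2$ does, and these routes are coherent with $S$.
\end{proof}

\begin{proposition}\label{prop:words}
Let $C$ be a maximal clique. Any two consecutive routes of $C$ through $v$ share either their suffix or their prefix. Record $\X$ in the first case and $\Y$ in the second, and let $w_e$ be the word recorded by the routes through $e$. This defines a bijection from $\LL(G,F)$ to the set of word systems.
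\end{proposition}

\begin{proof}
The first assertion follows from \cref{lem:splice} and maximality. The routes through $e$ form a nonempty interval of the chain at each inner endpoint of $e$, and both endpoints yield the same word. The last route through $e_{i-1}$ and the first route through $e_i$ have different prefixes, so they are separated by $\X$. Similarly, $\Y$ separates $f_{j-1}$ from $f_j$. Routes through an edge leaving the source share their prefix at its head, and the symmetric statement holds at the sink. Hence, $w$ is a word system.

Conversely, let $w$ be a word system. A word of length $m$ has $m+1$ \emph{gaps}. By \eqref{eq:vertex}, the gaps of $w_v$ are matched in order with the gaps of $w_{e_0},\ldots,w_{e_p}$ and also with those of $w_{f_0},\ldots,w_{f_q}$. Linking matched gaps produces \emph{strands}, each of which follows a route. If $w$ came from $C$, these are the routes of $C$, so our map is injective.

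In general, follow two strands forward or backward from $v$. While they use the same edges, they keep their order and the letters between them. When they part, the earlier strand takes the smaller edge. Therefore, the routes of the strands form a clique. Strands separated by an $\X$ have different prefixes because edges leaving the source have no $\X$. Likewise, strands separated by a $\Y$ have different suffixes. In particular, distinct strands follow distinct routes.

Counting the letters $\Y$ in \eqref{eq:vertex} and summing over $v$ shows that the edges leaving the source carry $\sum_vq_v$ letters in total. If there are $s$ such edges, the number of strands is $s+\sum_vq_v=|E(G)|-|V(\Gamma)|$. The clique is thus maximal, and its word system is $w$.
\end{proof}

\section{Describing Rowmotion on Framing Lattices}\label{Sec:Describing}

\subsection{Bricks}
The three lemmas in this subsection belong to the theory of edge labels and cubical coordinates developed in \cite{vBC,BC}. We prove them in the form that we need.

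Let $x=\{e_{i-1},e_i\}$ be a left corner at $v$, and let $C$ be a maximal clique. The last route of $C$ through $e_{i-1}$ and the first route of $C$ through $e_i$ have the same suffix at $v$. Call it $\pi_x(C)$.

\begin{lemma}\label{lem:order}
We have $C\leq C'$ if and only if $\pi_x(C)\geq\pi_x(C')$ for every left corner $x$.
\end{lemma}

\begin{proof}
If $\pi_x(C)<\pi_x(C')$, then the last route of $C'$ through $e_{i-1}$ is clockwise from the first route of $C$ through $e_i$. Conversely, suppose $R'\in C'$ is clockwise from $R\in C$ along a path beginning at $v$. Choose a left corner $x$ between the edges by which $R'$ and $R$ enter $v$. Then $\pi_x(C)$ is at most the suffix of $R$, while $\pi_x(C')$ is at least the suffix of $R'$. Hence, $\pi_x(C)<\pi_x(C')$.
\end{proof}

A \dfn{brick} is a triple $(x,K,y)$, where $K$ is a directed path in $\Gamma$ (possibly a single vertex), $x$ is a left corner at its first vertex, and $y$ is a right corner at its last vertex.

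\begin{lemma}\label{lem:cover}
Suppose $C\lessdot C'$, where $R$ is replaced with $R'$. There is a unique path $K$ along which $R$ is clockwise from $R'$. Write $R=AKZ'$ and $R'=A'KZ$.
\begin{enumerate}[(a)]
\item At each vertex of $K$, the route $R$ lies between $\Y$ and $\X$ in $C$, and $R'$ lies between $\X$ and $\Y$ in $C'$. The edges by which $R$ and $R'$ enter and leave $K$ form corners $x$ and $y$. We label the cover relation with the brick $(x,K,y)$.
\item We have $\pi_x(C)=KZ'$ and $\pi_x(C')=KZ$, and $\pi_{\widetilde x}(C)=\pi_{\widetilde x}(C')$ for all left corners $\widetilde x\neq x$.
\end{enumerate}
Moreover, every factor $\Y\X$ (respectively, $\X\Y$) of a word $w_v$ of a maximal clique arises in this way from a unique upper (respectively, lower) cover relation.
\end{lemma}

\begin{proof}
Let $K$ be any path along which $R$ is clockwise from $R'$, and let $v\in K$. A route $S\in C\cap C'$ through $v$ is comparable with both $R$ and $R'$, so $S\leq_vAKZ$ or $S\geq_vA'KZ'$.

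Take $v$ to be the last vertex of $K$. Some route of $C$ leaves $v$ by the same edge as $R'$, so there is a largest $S\in C\cap C'$ with $S\leq_vAKZ$. It immediately precedes $R$ in $C$ and $R'$ in $C'$. By \cref{prop:words}, it shares its prefix with $R$ and its suffix with $R'$, so $S=AKZ$. By symmetry, $A'KZ'\in C\cap C'$. These two routes are the neighbors of $R$ in $C$, and of $R'$ in $C'$, at every vertex of $K$. This proves (a) and the formulas for $\pi_x$. Since $R$ is coherent with both $AKZ$ and $A'KZ'$, it cannot be clockwise from $R'$ after $K$ or before $K$. Thus, $K$ is unique.

If $\pi_{\widetilde x}(C)\neq\pi_{\widetilde x}(C')$, then $\pi_{\widetilde x}(C)>\pi_{\widetilde x}(C')$. As in the proof of \cref{lem:order}, a route of $C$ is clockwise from a route of $C'$ along a path that they enter through the two edges of $\widetilde x$. These routes must be $R$ and $R'$, so $\widetilde x=x$.

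Finally, a factor $\Y\X$ of $w_v$ comes from consecutive routes $R_1<_vR<_vR_2$ in $C$. Applying \cref{lem:splice} to $C\setminus\{R\}$ gives a route $R'$ that is coherent with $C\setminus\{R\}$, and $R$ is clockwise from $R'$. Replacing $R$ with $R'$ yields an upper cover by \cref{thm:known}, and the first part of the proof shows that $R'$ is forced. The case of $\X\Y$ is dual.
\end{proof}

\begin{lemma}\label{lem:label}
The brick labeling $C\lessdot C'$ depends only on $j_{CC'}$.
\end{lemma}

\begin{proof}
Let $j=j_{CC'}$. We show that $C\lessdot C'$ and $j_*\lessdot j$ have the same brick. By \eqref{eq:label} and \cref{lem:order}, there is a left corner $x$ with
\[\pi_x(j_*)\geq\pi_x(C)>\pi_x(j)\geq\pi_x(C').\]
By \cref{lem:cover}(b), $x$ is the left corner of both bricks. Left-right symmetry shows that they have the same right corner $y$. The path $\pi_x(C)$ begins with the path of the brick of $C\lessdot C'$. Since it lies lexicographically between $\pi_x(j)$ and $\pi_x(j_*)$, it also begins with the path of the brick of $j_*\lessdot j$. Both initial segments end at the vertex of $y$, so they are equal.
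\end{proof}

\subsection{States}
We extend functions $h$ on $E(\Gamma)$ by zero to the outer edges, and we set $\dv h(v)=\sum_jh(f_j)-\sum_ih(e_i)$. A \dfn{state} is a pair $(u,h)$, where $u$ assigns $0$ or $1$ to each corner, $h\colon E(\Gamma)\to\ZZ_{\geq0}$, and
\begin{equation}\label{eq:state}
\sum_{i=1}^pu(x_i)+\sum_{j=1}^qu(y_j)=q_v+\dv h(v)
\end{equation}
at every inner vertex $v$. A set of bricks, no two of which share a corner, determines a state. Namely, $h(e)$ counts the bricks containing $e$, and $u$ equals $1$ exactly on the used left corners and the unused right corners.

Let $s^\uparrow(C)$ and $s^\downarrow(C)$ be the states determined by the bricks of the upper and lower cover relations of $C$, respectively. By \cref{lem:cover}, they are well defined and can be read from the word system as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&h(e)\text{ counts}&u(x_i)=1\text{ when}&u(y_j)=1\text{ when}\\\hline
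s^\uparrow&\Y\X\text{ in }w_e&w_{e_{i-1}}\text{ ends with }\Y&w_{f_j}\text{ does not begin with }\X\\
s^\downarrow&\X\Y\text{ in }w_e&w_{e_i}\text{ begins with }\Y&w_{f_{j-1}}\text{ does not end with }\X.
\end{array}
\end{equation}
\cref{lem:label} and the definition of rowmotion give
\begin{equation}\label{eq:row}
s^\uparrow(\row(C))=s^\downarrow(C).
\end{equation}

\begin{proposition}\label{prop:states}
The map $s^\uparrow$ is a bijection from $\LL(G,F)$ to the set of states.
\end{proposition}

\begin{proof}
Given a word $w$, replace each factor $\Y\X$ with a star. Let $w^\X$ and $w^\Y$ be the results of then erasing the remaining letters $\Y$ and $\X$, respectively. The segments delimited by the stars have the form $\X^i\Y^j$. Hence, $w\mapsto(w^\X,w^\Y)$ is a bijection onto the pairs of words over $\{\X,*\}$ and $\{\Y,*\}$ with equally many stars. Note that $w$ begins with $\X$ if and only if $w^\X$ does, and $w$ ends with $\Y$ if and only if $w^\Y$ does.

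Fix a state $(u,h)$. In a word system whose image under $s^\uparrow$ is $(u,h)$, equation \eqref{eq:vertex} implies
\begin{equation}\label{eq:stars}
w_{e_0}^\X\,c_1\,w_{e_1}^\X\cdots c_p\,w_{e_p}^\X=g_0g_1\cdots g_q.
\end{equation}
Here $c_i=*$ if $u(x_i)=1$, and $c_i=\X$ otherwise. The word $g_j$ is $w_{f_j}^\X$, except that its initial $\X$ is changed to a star when $j\geq1$ and $u(y_j)=0$. Thus, $g_0$ has $h(f_0)$ stars. For $j\geq1$, the word $g_j$ has $h(f_j)+1-u(y_j)$ stars, and it is empty or begins with a star.

By \eqref{eq:state}, these numbers of stars add up to the number on the left side of \eqref{eq:stars}. The left side therefore has exactly one factorization with these properties. Starting with empty words on the edges leaving the source and proceeding in topological order, we obtain a unique family of words $w_e^\X$ such that $w_e^\X$ has $h(e)$ stars, \eqref{eq:stars} holds, and $w_{f_j}^\X$ begins with $\X$ exactly when $u(y_j)=0$. By left-right symmetry, we obtain a unique family of words $w_e^\Y$ by working backward from the sink. This proves injectivity.

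For surjectivity, let $w_e$ be the word corresponding to the pair $(w_e^\X,w_e^\Y)$ just constructed. These words satisfy the first row of \eqref{eq:table} and the conditions at the source and sink. By \eqref{eq:stars} and its symmetric counterpart, the two sides of \eqref{eq:vertex} have the same image under $w\mapsto(w^\X,w^\Y)$, so they are equal.
\end{proof}

\subsection{Trajectories}
Arrange the half-edges at an inner vertex $v$ in the cyclic order
\[e_p,\ldots,e_1,e_0,f_0,f_1,\ldots,f_q,\]
and let $\sigma\eta$ be the successor of a half-edge $\eta$. Put $\delta(\eta)=1$ if $\{\eta,\sigma\eta\}$ is a corner crossed in passing from $\eta$ to $\sigma\eta$. Thus, $\delta(\eta)=1$ except at the half-edges $e_0$ and $f_q$, where we put $\delta(\eta)=0$. For $a,b\in\{0,1\}$ and $h\in\ZZ_{\geq0}$, define
\[\Theta(a,b,h)=\begin{cases}(1,0,0)&\text{if }(a,b,h)=(1,0,0),\\(b,a,h+b-a)&\text{otherwise.}\end{cases}\]
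In words, $\Theta$ swaps two bits unless doing so would make the counter negative.

\begin{definition}\label{def:traj}
A \dfn{trajectory} consists of periodic functions $\alpha_\eta,\omega_\eta\colon\ZZ\to\{0,1\}$ (the \dfn{input} and \dfn{output}) for each half-edge $\eta$ at an inner vertex, together with periodic functions $h_e\colon\ZZ\to\ZZ_{\geq0}$ for $e\in E(\Gamma)$, subject to the following conditions.
\begin{enumerate}[(I)]
\item If $\eta$ and $\eta'$ are the tail and head halves of an inner edge $e$, then
\[(\omega_\eta(t),\omega_{\eta'}(t),h_e(t+1))=\Theta(\alpha_\eta(t),\alpha_{\eta'}(t),h_e(t)).\]
If $\eta$ belongs to an outer edge, then $\omega_\eta=\alpha_\eta$.
\item We have $\alpha_{\sigma\eta}(t+\delta(\eta))=\omega_\eta(t)$ for all $\eta$ and $t$.
\item We have $\ell_v\rho_v=q_v+\dv\overline h(v)$ for each inner vertex $v$, where the \dfn{density} $\rho_v$ is the common mean of the inputs and outputs at $v$.
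\end{enumerate}
We say $e$ is \dfn{blocked} at time $t$ if the argument of $\Theta$ in (I) is $(1,0,0)$.
\end{definition}

To see that (III) makes sense, note that $\omega_\eta(t)-\alpha_\eta(t)$ equals $h_e(t+1)-h_e(t)$ at the tail of $e$ and the negative of this at the head. Therefore, (I) and (II) force all inputs and outputs at $v$ to have the same mean. They also imply that the integer
\begin{equation}\label{eq:defect}
k_v=\sum_{\eta\text{ at }v,\ \delta(\eta)=1}\alpha_{\sigma\eta}(t)-q_v-\dv h(t)(v)
\end{equation}
does not depend on $t$. Taking means gives $k_v=\ell_v\rho_v-q_v-\dv\overline h(v)$, so (III) says that $k_v=0$.

\begin{theorem}\label{thm:traj}
There is a bijection from $\LL(G,F)$ to the set of trajectories under which rowmotion becomes the time shift $t\mapsto t+1$. The average of $\ddeg$ on the orbit corresponding to a trajectory is $\sum_vp_v\rho_v$.
\end{theorem}

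\begin{proof}
Given $C$, let $w$ be the word system of $\row^t(C)$, and let $h_e(t)$ count the factors $\Y\X$ in $w_e$. Define the inputs and outputs of $e$ at time $t$ to be the indicators of the following conditions:
\[\begin{array}{c|cc}
&\text{input}&\text{output}\\\hline
\text{tail}&w_e\text{ does not begin with }\X&w_e\text{ does not end with }\X\\
\text{head}&w_e\text{ ends with }\Y&w_e\text{ begins with }\Y.
\end{array}\]
By \eqref{eq:row}, $h_e(t+1)$ counts the factors $\X\Y$ in $w_e$.

Let $a$ and $b$ be the tail and head inputs of an inner edge $e$. We have $(a,b,h_e(t))=(1,0,0)$ if and only if $w_e$ is empty, and then (I) holds. Otherwise, $a$ and $b$ record whether the first and last letters of $w_e$ are $\Y$. The tail and head outputs are then $b$ and $a$, and the number of factors $\X\Y$ exceeds the number of factors $\Y\X$ by $b-a$. So (I) holds again. It is clear for outer edges, whose words use only one letter.

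When $\delta(\eta)=1$, condition (II) restates \eqref{eq:table} and \eqref{eq:row}. For the other two half-edges at $v$, note that $w_v$ is nonempty. The output at $e_0$ and the input at $f_0$ both record whether $w_v$ begins with $\Y$. The output at $f_q$ and the input at $e_p$ both record whether $w_v$ ends with $\Y$. Finally, \eqref{eq:state} gives $k_v=0$. We have therefore associated a trajectory to $C$, and rowmotion shifts it in time. The trajectory determines $s^\uparrow(C)$ and hence $C$.

Now take an arbitrary trajectory. At time $t$, assign the bit $\alpha_{\sigma\eta}(t)$ to the corner between $\eta$ and $\sigma\eta$. Together with $h(t)$, these bits form a state because $k_v=0$. By \cref{prop:states}, this state is $s^\uparrow(C_t)$ for a unique $C_t$. We claim that the state determines all inputs and outputs at time $t$. Granting this, they coincide with those read from $C_t$. The state at time $t+1$ is then $s^\downarrow(C_t)$, so $C_{t+1}=\row(C_t)$ and the trajectory comes from $C_0$.

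The only inputs at $v$ that are not part of the state are those at $f_0$ and $e_p$. By left-right symmetry, which complements all bits, it suffices to determine the input at $f_0$. We do this by induction in topological order. This input equals the output at the head of $e_0$, which is $\min(a,b+h)$, where $a,b,h$ are the tail input, head input, and counter of $e_0$. (If $e_0$ is outer, take $a=1$ and $h=0$.) We know $a$ by induction. If $p\geq1$, then $b$ is part of the state, and we are done. If $p=0$, we show that $b+h\geq1$, so that the input in question is $a$. Suppose $h=0$. Then \eqref{eq:state} forces all corner bits at $v$ to be $1$ and all outgoing counters to be $0$. Since $q\geq1$, the tail input of $f_q$ is $1$, and so is its tail output. This output is $b$, which proves the claim.

Lastly, $\ddeg(C)$ is the sum of the bits of $s^\downarrow(C)$ over the left corners. Each such bit at $v$ has mean $\rho_v$ along the orbit.
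\end{proof}

\begin{example}
Let $G$ have a single inner edge $g$, and suppose $p_v=q_v=1$ at both inner vertices, with $g$ first in both of its orders. A word system is determined by $w_g$. The lattice is a pentagon with maximal chains $\Y\lessdot\varepsilon\lessdot\X$ and $\Y\lessdot\Y\X\lessdot\X\Y\lessdot\X$, where $\varepsilon$ is the empty word. Rowmotion has the orbits $\Y\mapsto\X\mapsto\Y$ and $\varepsilon\mapsto\X\Y\mapsto\Y\X\mapsto\varepsilon$. Along the second orbit, $\Theta$ is applied to $(1,0,0)$, $(0,1,0)$, and $(1,0,1)$, so $g$ is blocked once.
\end{example}

If $G$ has only one inner vertex, then a trajectory is a rotating binary word with $p$ zeros and $q$ ones, and we recover the Stanley--Thomas word. In general, the densities are constrained as follows.

\begin{lemma}\label{lem:density}
For an inner edge $e$ from $v$ to $v'$, the difference $\nabla_e=\rho_v-\rho_{v'}$ is the proportion of times at which $e$ is blocked. In particular, $\nabla_e\geq0$.
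\end{lemma}

\begin{proof}
If $a$ and $b$ are the tail and head inputs, then $h_e(t+1)-h_e(t)-b(t)+a(t)$ is $1$ when $e$ is blocked and $0$ otherwise. Take means.
\end{proof}

\begin{remark}\label{rem:reduced}
Outer half-edges merely copy their inputs, so we can discard them when $\Gamma$ has no isolated vertices. For a half-edge $\eta$ of $\Gamma$, let $\hs\eta$ be the next half-edge of $\Gamma$ in the cyclic order, and let $\hd(\eta)$ be the number of corners crossed on the way. A trajectory is then the same as a family of periodic functions on the edges and half-edges of $\Gamma$ satisfying (I), (III), and
\begin{equation}\label{eq:delay}
\alpha_{\hs\eta}(t+\hd(\eta))=\omega_\eta(t).
\end{equation}
The framing enters only through $\hs$ and $\hd$. The values of $\hd$ at $v$ always add up to $\ell_v$.
\end{remark}

\section{Trees with at Most Three Leaves}\label{Sec:Trees}

The idea of this section is to give each edge its own clock. This is known as \emph{retiming} in circuit design \cite{LS}, and it plays the role that conjugation in the toggle group plays in \cite{SW}. Write $e(\eta)$ for the edge containing a half-edge $\eta$.

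\begin{proposition}\label{prop:retime}
Suppose $\Gamma$ has no isolated vertices. Let $F$ and $F'$ be framings of $G$ with the same map $\hs$ and with delays $\hd$ and $\hd'$. If there is a function $\tau\colon E(\Gamma)\to\ZZ$ such that
\begin{equation}\label{eq:tau}
\hd'(\eta)-\hd(\eta)=\tau(e(\hs\eta))-\tau(e(\eta))
\end{equation}
for all $\eta$, then rowmotion behaves the same on $\LL(G,F)$ and $\LL(G,F')$.
\end{proposition}

\begin{proof}
Given a trajectory for $F$, delay all functions attached to each edge $e$ by $\tau(e)$. That is, put
\[\alpha'_\eta(t)=\alpha_\eta(t-\tau(e(\eta))),\qquad\omega'_\eta(t)=\omega_\eta(t-\tau(e(\eta))),\qquad h'_e(t)=h_e(t-\tau(e)).\]
Condition (I) involves one edge at a time, and (III) involves only means, so both are preserved. By \eqref{eq:tau},
\[\alpha'_{\hs\eta}(t+\hd'(\eta))=\alpha_{\hs\eta}\bigl(t-\tau(e(\eta))+\hd(\eta)\bigr)=\omega_\eta(t-\tau(e(\eta)))=\omega'_\eta(t).\]
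We thus obtain a trajectory for $F'$. This map is invertible, commutes with the time shift, and preserves densities. The result follows from \cref{thm:traj}.
\end{proof}

\begin{corollary}\label{cor:tree}
Suppose $\Gamma$ is a tree. If $F$ and $F'$ induce the same cyclic order on the edges of $\Gamma$ at each vertex, then rowmotion behaves the same on $\LL(G,F)$ and $\LL(G,F')$.
\end{corollary}

\begin{proof}
If $\Gamma$ is a single vertex, the framings differ by an automorphism of $G$. Otherwise, the values of $\hd'-\hd$ at each vertex add up to $0$. The equations \eqref{eq:tau} at a vertex can therefore be solved with any prescribed value of $\tau$ on one incident edge. Since $\Gamma$ is a tree, we can solve them one vertex at a time, moving away from a root.
\end{proof}

\begin{proposition}\label{prop:positive}
If $\Gamma$ is a tree with at most three leaves, then rowmotion behaves the same on all framing lattices of $G$.
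\end{proposition}

\begin{proof}
Every vertex of $\Gamma$ has degree at most $3$, and at most one has degree $3$. A set of at most two edges has only one cyclic order, and a set of three edges has two, which are reverses of each other. Thus, a framing $F'$ induces the same cyclic orders as either $F$ or the framing obtained by reversing all orders in $F$. The latter framing yields the dual of $\LL(G,F)$. Now apply \cref{cor:tree,rem:dual}.
\end{proof}

Combining \cref{prop:cross,prop:positive} settles \cref{conj:cross}.

\begin{theorem}\label{thm:cross}
If $D$ and $D'$ are moon polyominoes with the same multiset of row lengths, then rowmotion behaves the same on $\Tam(D)$ and $\Tam(D')$.
\end{theorem}

Let $a$ and $b$ be relatively prime positive integers, and let $\nu_{a,b}$ be the lowest lattice path from $(0,0)$ to $(a,b)$ that stays weakly above the segment joining these points. Then $\Tam(\nu_{a,b})$ is the rational Tamari lattice $\Tam(a,b)$. The following statement is proved in \cite{ABC} for the alt $\nu_{a,b}$-Tamari lattices, extending the $m$-Tamari case from \cite{DL}. \cref{thm:cross} transfers it, along with any homomesy of $\ddeg$, to every cross Tamari lattice of the same shape.

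\begin{corollary}
Let $D$ be a moon polyomino with the same multiset of row lengths as $D_{\nu_{a,b}}$. The order of rowmotion on $\Tam(D)$ divides $a+b-1$. For every integer $d$, the number of fixed points of $\row^d$ is the value of the polynomial $\frac{1}{[a+b]_q}\genfrac{[}{]}{0pt}{}{a+b}{b}_q$ at $q=e^{2\pi id/(a+b-1)}$.
\end{corollary}

\section{Completing the Proof of \cref{thm:main}}\label{Sec:Converse}

\cref{prop:positive} shows that (i) implies (ii), and (ii) clearly implies (iii). It remains to prove the following.

\begin{proposition}\label{prop:negative}
Suppose the connected acyclic directed graph $\Gamma$ is not a tree with at most three leaves. There is a flow graph $G$ with inner graph $\Gamma$ and with framings $F$ and $F'$ such that $\row^4$ has a fixed point in $\LL(G,F)$ and has none in $\LL(G,F')$.
\end{proposition}

By \cref{thm:traj}, the fixed points of $\row^4$ correspond to the $4$-periodic trajectories. We use the form of trajectories given in \cref{rem:reduced}.

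\begin{lemma}\label{lem:rigid}
Suppose $\ell_v>128|E(\Gamma)|$ for all $v$. Then all $4$-periodic trajectories, for all framings of $G$, have the same densities.
\end{lemma}

\begin{proof}
Consider two such trajectories, and distinguish the second with primes. If $\nabla_e>0$, then $e$ is blocked at some time, so $h_e$ takes the value $0$ and $\overline h_e\leq4$. Hence, $\overline h_e\nabla_e\leq4$ for every $e$. Condition (III) does not involve the framing. Using it and the nonnegativity of $\overline h_e,\overline h'_e,\nabla_e,\nabla'_e$, we find that
\[\sum_v\ell_v(\rho_v-\rho'_v)^2=\sum_e(\overline h_e-\overline h'_e)(\nabla_e-\nabla'_e)\leq\sum_e(\overline h_e\nabla_e+\overline h'_e\nabla'_e)\leq8|E(\Gamma)|.\]
If $\rho_v\neq\rho'_v$, then the term indexed by $v$ is at least $\ell_v/16>8|E(\Gamma)|$, which is impossible.
\end{proof}

An \dfn{ordering} of $\Gamma$ is a choice of linear orders on the incoming edges and on the outgoing edges of $\Gamma$ at each vertex. It determines $\hs$.

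\begin{lemma}\label{lem:realize}
Fix an ordering of $\Gamma$ and residues $r(\eta)\in\ZZ/4\ZZ$ for the half-edges $\eta$ of $\Gamma$. Suppose we are given $4$-periodic functions $\alpha_\eta,\omega_\eta,h_e$ that satisfy \emph{(I)} and $\alpha_{\hs\eta}(t+r(\eta))=\omega_\eta(t)$, with $0<\rho_v<1$ for all $v$. Then these functions form a trajectory for some $(G,F)$ that induces the given ordering of $\Gamma$ and has $\hd\equiv r\pmod4$. We can also arrange that $\ell_v>128|E(\Gamma)|$ for all $v$ and that an outer half-edge lies between $\eta$ and $\hs\eta$ for all $\eta$.
\end{lemma}

\begin{proof}
Give each vertex an edge from the source and an edge to the sink, each placed first in its order. For any $\eta$, we can insert a further outer edge between $\eta$ and $\hs\eta$, and this increases $\hd(\eta)$ by $1$. Insert at least one such edge for each $\eta$, choosing their number so that $\hd(\eta)\equiv r(\eta)\pmod4$. Then (I) and (II) hold, so we have the integers $k_v$ from \eqref{eq:defect}.

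Choose a large integer $M$, and let $m_v=4M\rho_v+k_v$. This is an integer between $0$ and $4M$ because $0<\rho_v<1$. At $v$, add $4M-m_v$ edges from the source and $m_v$ edges to the sink, all at the beginnings of their orders. This adds $4M$ to one value of $\hd$, and it changes $k_v$ to $k_v+4M\rho_v-m_v=0$.
\end{proof}

A $4$-periodic binary sequence of mean $1/2$ is a shift of either $\cdots1010\cdots$ or $\cdots1100\cdots$. We say its \dfn{type} is \dfn{alternating} or \dfn{paired}, respectively.

\begin{lemma}\label{lem:leaf}
Let $z$ be a leaf of $\Gamma$ with incident edge $e$, and let $\eta$ be the half-edge of $e$ at its other endpoint. Suppose $\ell_z\equiv-d\pmod4$ with $d\in\{1,2\}$. Consider $4$-periodic functions on $e$ that satisfy \emph{(I)} and satisfy \eqref{eq:delay} at $z$. Assume that $\alpha_\eta$ has mean $1/2$ and that $\rho_z$ is $1/4$ if $z$ is the head of $e$ and $3/4$ if $z$ is the tail.
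\begin{enumerate}[(a)]
\item If $d=1$, then $\alpha_\eta$ and $\omega_\eta$ have different types. Every $\alpha_\eta$ of mean $1/2$ can occur.
\item If $d=2$, then $\alpha_\eta$ and $\omega_\eta$ are both paired. Every paired $\alpha_\eta$ can occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging the two ends of $e$ and complementing all bits preserves $\Theta$, so we may assume $z$ is the head. The input at $z$ equals $1$ at a single time $t_0$ modulo $4$. By \eqref{eq:delay}, the output at $z$ equals $1$ only at $t_0+d$. In particular, this output is $0$ at $t_0$, so $\alpha_\eta(t_0)=0$ and $h_e$ increases at time $t_0$. It cannot increase at any other time. It also takes the value $0$, since $e$ is sometimes blocked by \cref{lem:density}. Thus, $h_e$ rises from $0$ to $1$ at $t_0$.

The counter falls back at the next time when $\alpha_\eta$ equals $1$. The output at $z$ is $1$ at that time, which must therefore be $t_0+d$. It follows that $\omega_\eta$ is obtained from $\alpha_\eta$ by replacing a factor $0^d1$ with $10^d$ in each period. Conversely, any occurrence of $0^d1$ in $\alpha_\eta$ yields a solution in this way. Both types contain $01$, and replacing it with $10$ changes the type. Only paired sequences contain $001$, and replacing it with $100$ gives a paired sequence.
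\end{proof}

\begin{proof}[Proof of \cref{prop:negative}]
We consider two cases.

\medskip
\noindent{\bf Case 1.} Suppose the underlying graph of $\Gamma$ has a cycle, possibly of length $2$. Traverse the cycle, and let $\eta_i$ be the half-edge by which we arrive at its $i$-th vertex. We choose an ordering of $\Gamma$ in which $\hs\eta_i$ is the half-edge by which we depart. If the two edges are both incoming or both outgoing, place them next to each other in the appropriate order. If we arrive by an incoming edge and depart by an outgoing edge, place both first. In the remaining case, place both last.

Let all inputs and outputs equal $t\bmod2$, let all counters be $0$, and let $r=0$. \cref{lem:realize} produces $(G,F)$ for which this is a trajectory. Since $\Gamma$ is acyclic, the cycle has a vertex at which both of its edges are incoming. An edge from the source lies between them. Obtain $F'$ by moving that edge to the beginning of its order. This decreases one of the numbers $\hd(\eta_i)$ by $1$ and leaves the others unchanged, so $\sum_i\hd'(\eta_i)$ is odd.

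Suppose $F'$ has a $4$-periodic trajectory. By \cref{lem:rigid}, all densities are $1/2$, so no edge is ever blocked. Each edge then swaps its two inputs, so $\omega_{\eta_{i+1}}(t+\hd'(\eta_i))=\omega_{\eta_i}(t)$. Going around the cycle, we see that $\omega_{\eta_1}$ has an odd period. Being $4$-periodic, it is constant. This is impossible because its mean is $1/2$.

\medskip
\noindent{\bf Case 2.} Suppose $\Gamma$ is a tree with at least four leaves. An ordering makes $\Gamma$ a plane tree, and walking around this tree visits the leaves in some cyclic order. There are leaves $z_1,\ldots,z_4$ and two orderings that visit them in the cyclic orders
\[(z_1,z_2,z_3,z_4)\qquad\text{and}\qquad(z_2,z_1,z_3,z_4).\]
Indeed, suppose some vertex has degree at least $4$. Choose leaves in four of its branches. Two of the corresponding edges are both incoming or both outgoing, so we can make them adjacent and then interchange them. If there is no such vertex, then there are two vertices $v$ and $v'$ of degree $3$. Choose $z_1$ and $z_2$ in the two branches at $v$ that avoid $v'$, choose $z_3$ and $z_4$ in the third branch, and reverse the orders at $v$.

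Call these four leaves and their edges \emph{special}. Assign $d=1$ to $z_1$ and $z_4$, and assign $d=2$ to $z_2$ and $z_3$. We prescribe the densities in \cref{lem:leaf} at the special leaves and the density $1/2$ at all other vertices. Consider the following \emph{tour} of the half-edges at the nonspecial vertices. From the input at $\eta$, go to the output at $\eta$ if $e(\eta)$ is special, and go to the output at the other half of $e(\eta)$ otherwise. From the output at $\eta$, go to the input at $\hs\eta$. This is the walk around the tree with the special edges skipped, so it visits each of these inputs and outputs exactly once.

Use the first ordering. Start with a paired sequence as the input to the edge of $z_2$, and carry it along the tour, changing it only at the special edges as in \cref{lem:leaf}. It is paired after $z_2$ and $z_3$, alternating after $z_4$, and paired after $z_1$. We thus return with a shift of the original sequence. Let the residue $r$ at the last step of the tour absorb this shift, let $r=0$ at the other steps, and let $r=-d$ at each special leaf. On a nonspecial edge with tail and head inputs $a$ and $b$, define the counter by $h_e(0)=4$ and $h_e(t+1)=h_e(t)+b(t)-a(t)$. It is $4$-periodic and positive, so (I) holds. \cref{lem:realize} now produces $(G,F)$ with a $4$-periodic trajectory.

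Let $F'$ be any framing of $G$ that induces the second ordering, and suppose it has a $4$-periodic trajectory. By \cref{lem:rigid}, the densities are the prescribed ones. No nonspecial edge is ever blocked, so the type of the sequence along the tour can change only at special edges. By \cref{lem:leaf}, the sequence is paired after $z_2$, and hence it is alternating after $z_1$. But it must be paired when it reaches $z_3$, which is a contradiction.
\end{proof}

\section{The Down-Degree Statistic}\label{Sec:Ddeg}

We return to an arbitrary framed graph $(G,F)$. Let $P=\sum_vp_v$ and $Q=\sum_vq_v$. For $U\subseteq V(\Gamma)$, put
\[\Delta(U)=\sum_{v\in U}\frac{Qp_v-Pq_v}{P+Q}.\]
Call $U$ \dfn{initial} if no edge of $\Gamma$ enters $U$ from outside. For the distributive lattices of order ideals of Young diagrams, formulas in the spirit of the next theorem are due to Chan, Haddadan, Hopkins, and Moci \cite{CHHM}.

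\begin{theorem}\label{thm:ddeg}
For every orbit $\mathcal O$ of rowmotion on $\LL(G,F)$, we have
\[\min_U\Delta(U)\leq\frac1{|\mathcal O|}\sum_{C\in\mathcal O}\ddeg(C)-\frac{PQ}{P+Q}\leq\max_U\Delta(U),\]
where $U$ ranges over the initial sets. In particular, if the ratio $p_v:q_v$ is the same at all inner vertices, then $\ddeg$ is homomesic with average $PQ/(P+Q)$ for every framing.
\end{theorem}

\begin{proof}
Summing (III) over $v$ gives $\sum_v\ell_v\rho_v=Q$. By \cref{thm:traj}, the middle expression equals
\[\sum_v\left(p_v-\frac{P\ell_v}{P+Q}\right)\rho_v=\sum_v\Delta(\{v\})\rho_v=\int_0^1\Delta(\{v:\rho_v>s\})\,ds.\]
Each set $\{v:\rho_v>s\}$ is initial by \cref{lem:density}.
\end{proof}

Dividing the next inequality by $t$ proves the asymptotic homomesy conjecture of \cite{DL}.

\begin{corollary}\label{cor:asymptotic}
Let $\nu_0$ be a nonempty lattice path with $a$ north steps and $b$ east steps. For every $t\geq1$ and every orbit $\mathcal O$ of rowmotion on $\Tam(\nu_0^t)$, we have
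\[\left|\frac1{|\mathcal O|}\sum_{x\in\mathcal O}\ddeg(x)-\frac{tab}{a+b}\right|\leq\frac{ab}{a+b}.\]
\end{corollary}

\begin{proof}
Here $P=ta$ and $Q=tb$. By \eqref{eq:nu}, each initial set $U$ corresponds to a final segment of $\nu_0^t$. If this segment has $a'$ north steps and $b'$ east steps, then $\Delta(U)=(ba'-ab')/(a+b)$. Removing complete copies of $\nu_0$ does not change this quantity, so we may assume $0\leq a'\leq a$ and $0\leq b'\leq b$. Then $|ba'-ab'|\leq ab$.
\end{proof}

When $\nu_0=\N\E^m$, every orbit has average $m(t-1)/(m+1)$ by \cite{DL}, so equality holds in \cref{cor:asymptotic}.

Defant and Lin also conjectured that $\ddeg$ is homometric on every $\nu$-Tamari lattice. We do not claim that the following counterexample is the smallest one.

\begin{theorem}\label{thm:homometry}
Rowmotion on $\Tam(\E^4\N^7\E^6\N^5)$ has two orbits of size $33$ on which the sums of $\ddeg$ are $170$ and $172$.
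\end{theorem}

\begin{proof}
By \eqref{eq:nu}, the inner graph is a single edge $v_1\to v_2$ with $(p_1,q_1)=(5,6)$ and $(p_2,q_2)=(7,4)$. Thus, $\ell_{v_1}=\ell_{v_2}=11$. Write $a$ and $b$ for the tail and head inputs. Conditions (I) and \eqref{eq:delay} say that
\begin{equation}\label{eq:two}
(a(t+11),b(t+11),h(t+1))=\Theta(a(t),b(t),h(t)).
\end{equation}
This makes $\sum_{s=t}^{t+10}a(s)-h(t)$ and $\sum_{s=t}^{t+10}b(s)+h(t)$ independent of $t$. Condition (III) says that these constants are $6$ and $4$.

We declare some nonzero residues modulo $11$ to be \emph{quiet}. At a quiet time, $a$ and $b$ take a common value depending only on the residue, and $h$ does not change. Number the other times consecutively by integers $i$, with $i=0$ at $t=0$. At the $i$-th such time, let $(a,b,h)=(z_i,1-z_i,c_i)$, where $z$ and $c$ are periodic. We use the following two sets of data, in which $m$ is the number of residues that are not quiet:
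\[\begin{array}{c|c|c|c}
\text{values at the quiet residues}&m&\text{period of }(z_0,z_1,\ldots)&\text{period of }(c_0,c_1,\ldots)\\\hline
0&10&1,1,1,1,0,0&2,1,0,0,0,1\\
0,0,1&8&1,1,0&1,0,0.
\end{array}\]
Equation \eqref{eq:two} is automatic at quiet times. At the other times, it reads $(z_{i+m},1-z_{i+m},c_{i+1})=\Theta(z_i,1-z_i,c_i)$, which one checks directly in these nine cases. At $t=0$, the two constants are $8-2=6$ and $2+2=4$ for the first row, and they are $7-1=6$ and $3+1=4$ for the second. Hence, both rows define trajectories.

The quiet times are exactly those with $a=b$, so every period is a multiple of $11$. Increasing $t$ by $11$ increases $i$ by $m$, and in both rows this shift of $z$ and $c$ has order $3$. Both orbits therefore have size $33$. In one period, $a$ and $b$ contain $20$ and $10$ ones for the first row, and they contain $19$ and $11$ ones for the second. By \cref{thm:traj}, the sums of $\ddeg$ are $5\cdot20+7\cdot10=170$ and $5\cdot19+7\cdot11=172$.
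\end{proof}

\section{Future Directions}\label{Sec:Future}

\cref{thm:main} quantifies over all flow graphs with a given inner graph. It does not decide, for an individual $G$ with some other inner graph, which framings have the same orbit structure. \cref{prop:retime} gives a sufficient condition, and one could ask what other coincidences occur.

It would also be interesting to know whether some family of trees with three leaves exhibits cyclic sieving in the way that the rational shapes do among paths. By \cref{thm:main}, it would suffice to find one convenient framing for each graph in the family.

Finally, the proof in \cite{DL} for bipartite biCambrian lattices of type $A$ also converts rowmotion into the rotation of a binary word. We do not know whether that result and \cref{thm:traj} have a common generalization, perhaps one that allows $\Gamma$ to have directed cycles.

\end{document}
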